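\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ga}{\mathbf G_{\rm a}}
\newcommand{\Gm}{\mathbf G_{\rm m}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Nontriangulable solvable groups of automorphisms]
{Nontriangulable solvable groups of automorphisms of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero we construct connected solvable algebraic subgroups of $\Aut\A^n$ that are not rationally triangulable. Thus Bass' Triangulability Problem, as extended by Popov to connected solvable groups, has a negative answer for regular actions; Popov's examples were birational. The invariant field may have any transcendence degree $d\geqslant3$, and this range is optimal. The proof rests on a birational characterization of all invariant fields of regular actions of connected solvable groups on affine spaces, and on a nonrationality criterion for families of conic bundles. Bass' original case of unipotent groups is not decided.
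\end{abstract}

\maketitle

\section{Introduction}

All varieties below are irreducible and, unless another ground field is named, are defined over a fixed algebraically closed field $k$ of characteristic zero.

Let $\mathcal C_n=\Aut_k k(\A^n)$ be the Cremona group and let $\Aut\A^n\subset\mathcal C_n$ be the affine Cremona group. A subgroup $G$ of $\mathcal C_n$ is \emph{rationally triangulable} if $k(\A^n)$ has generators $y_1,\dots,y_n$ for which all the fields $k(y_1,\dots,y_i)$ are $G$-stable. Having found a $\Ga$-action on $\A^3$ that is not triangular in any polynomial coordinates, Bass \cite[Question 4]{Ba} asked whether every unipotent algebraic subgroup of $\Aut\A^n$ is rationally triangulable. Deveney and Finston \cite{DF91}, \cite{DF94} confirmed this for $\Ga$ and $n\leqslant4$. Popov widened the question to connected solvable groups and proved the following.

\vskip 2mm
\noindent{\bf Popov's criterion} (\cite[Thm.\,3]{Po}){\bf.} {\it A connected solvable affine algebraic subgroup $G$ of $\mathcal C_n$ is rationally triangulable if and only if $k(\A^n)^G$ is purely transcendental over $k$.}
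\vskip 2mm

He deduced that $G$ is rationally triangulable when ${\rm tr\,deg}_k\,k(\A^n)^G\leqslant2$, that it always becomes so after adding variables, and that $\mathcal C_n$ contains nontriangulable connected solvable subgroups for $n\geqslant5$ \cite[Cor.\,1, Thms.\,4, 5]{Po}. These subgroups come from a birational map $G\times X\dashrightarrow\A^n$, where $X$ is stably rational and nonrational. Newer varieties of this kind, such as the cubic threefolds of \cite{TZ}, give more of them. As Popov points out, the argument does not produce regular actions, which are the subject of Bass' question. This leaves the following

\vskip 2mm
\noindent{\bf Triangulability Problem for solvable groups.} Is every connected solvable affine algebraic subgroup of $\Aut\A^n$ rationally triangulable?
\vskip 2mm

Our main result, Theorem \ref{main}, answers it in the negative. The passage from birational to regular actions uses one definition.

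\begin{definition}[Admissible varieties]
A smooth affine variety $Y$ is \emph{admissible} if, for some $m\geqslant0$ and some torus $T$, there is a $T$-equivariant open embedding of $Y\times\A^m\times T$ into a finite-dimensional $T$-module. Here $T$ acts by translations on the last factor.
\end{definition}

Affine open subsets of affine spaces are admissible, and so are products and affine open subsets of admissible varieties. We first prove two less evident properties.

\begin{theorem}[Adding a divisor]\label{add}
Let $Y$ be a smooth affine variety and let $p\in k[Y]$ be a function whose zero scheme is a smooth prime divisor $D$. If $D$ and $Y\setminus D$ are admissible, then so is $Y$.
\end{theorem}

\begin{theorem}[Cancelling a torus]\label{cancel}
Let $U$ be a smooth closed hypersurface in an affine space. If $U\times\Gm^c$ is admissible for some $c$, then so is $U$.
\end{theorem}

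The substitution behind both proofs is modelled on Asanuma's stable trivialization of affine fibrations \cite{As}. We also use Jouanolou's device \cite{Jo}. The two theorems lead to a description of the invariant fields of regular actions.

\begin{theorem}[Invariant fields of regular actions]\label{crit}
The following properties of a variety $X$ are equivalent:
\begin{enumerate}[\hskip 4mm\rm(i)]
\item $k(X)\simeq k(\A^n)^G$ for some $n$ and some connected solvable affine algebraic subgroup $G$ of $\Aut\A^n$;
\item the same holds with $G=\Ga^m\rtimes T$, where $T$ is a torus of diagonal matrices;
\item for some $m$, the variety $X\times\A^m$ has a nonempty open subset $W$, isomorphic to an open subset of an affine space, such that every prime divisor that is disjoint from $W$ and dominates $X$ is stably rational.
\end{enumerate}
\end{theorem}

It remains to find a nonrational $X$ with property (iii). We use the stably rational Ch\^atelet surfaces of Beauville, Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer \cite{BCSS}. In their threefolds nonrationality is detected by the intermediate Jacobian, and the construction gives boundary divisors fibered over curves of positive genus, which (iii) does not allow. We keep the splitting field of the surface rational and let its modulus vary instead.

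\begin{theorem}[Nonrationality criterion]\label{irr}
Let $B$ be a smooth projective variety and let $F_0=k(B)$. Let $S$ be a smooth projective surface of Picard number $2$ over $F_0$, with a conic bundle $S\to\PP^1_{F_0}$ having exactly four singular geometric fibers. Let $j\in F_0$ be the $j$-invariant of the corresponding four points of $\PP^1$. Suppose that $j$ is a nonconstant morphism $B\to\PP^1$ and that
\begin{equation}\label{eff}
K_B+\tfrac1{108}\,j^*(\infty)
\end{equation}
is $\mathbf Q$-linearly equivalent to an effective divisor. Then $F_0(S)$ is not purely transcendental over $k$.
\end{theorem}

The proof begins with Iskovskikh's untwisting of conic bundles \cite{Is}. It continues with explicit analogues of Sarkisov's discriminant estimate \cite{Sa} and of the moduli term in Kawamata's canonical bundle formula \cite{Ka}. For $\dim B=1$ the statement belongs to the circle of Shokurov's conjecture on conic bundles; see \cite{Pr} and the recent paper \cite{CKPZ}, which we do not use.

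\begin{theorem}[Nontriangulable subgroups of the affine Cremona groups]\label{main}
Let $d\geqslant3$. For every sufficiently large $n$, the group $\Aut\A^n$ contains an algebraic subgroup $G=\Ga^m\rtimes T$, with $T$ a torus of diagonal matrices, such that ${\rm tr\,deg}_k\,k(\A^n)^G=d$ and $G$ is not rationally triangulable.
\end{theorem}

Thus the existence statement of \cite[Thm.\,4]{Po} holds, for large $n$, in $\Aut\A^n$ in place of $\mathcal C_n$. For $d=3$ an explicit invariant field is given in Example \ref{cheb}.

\begin{corollary}[The exact range of triangulability]\label{range}
The following properties of an integer $d\geqslant0$ are equivalent:
\begin{enumerate}[\hskip 4mm\rm(i)]
\item for all $n$, every connected solvable affine algebraic subgroup $G$ of $\Aut\A^n$ with ${\rm tr\,deg}_k\,k(\A^n)^G=d$ is rationally triangulable;
\item $d\leqslant2$.
\end{enumerate}
\end{corollary}

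We do not settle Bass' question for unipotent groups. The torus in our examples cannot simply be discarded: if $k(\A^n)^G=k(X)$, then the unipotent radical of $G$ has invariant field $k(X\times T)$, and $X\times\A^3$ is rational.

Theorems \ref{add}--\ref{irr} are proved in Section \ref{proofs}. Section \ref{constr} contains the construction of the examples and the proofs of Theorem \ref{main} and Corollary \ref{range}.

\vskip 2mm
\noindent{\it Notation and conventions.} We write $Y_p$ for the open set $\{p\neq0\}$ of $Y$. An \emph{affine bundle} is a Zariski locally trivial bundle with fiber $\A^r$ whose transition maps are affine-linear on the fibers. If $T$ is a torus, a $T$-equivariant affine bundle over an affine $T$-variety has an equivariant section, and so is an equivariant vector bundle. An equivariant affine bundle over $Y\times T$ has the form $\widetilde Y\times T$, where $\widetilde Y$ is its restriction to $Y\times\{1\}$. In particular, $V\times T\simeq\A^{\dim V}\times T$ for every $T$-module $V$.

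We use the following consequence of homotopy invariance and localization in equivariant $K$-theory \cite{Th}:
\begin{itemize}
\item[$(*)$] If $Q$ is an affine $T$-stable open subset of a $T$-module and $\mathcal F$ is an equivariant vector bundle on $Q$, then $\mathcal F\times V_1\simeq Q\times V_2$ as equivariant vector bundles, for some $T$-modules $V_1$, $V_2$.
\end{itemize}

\section{Proofs of Theorems \ref{add}--\ref{irr}}\label{proofs}

\begin{lemma}\label{bundle}
Let $O$ be a $T$-stable open subset of a $T$-module $V$ and let $\mathcal E\to O$ be a $T$-equivariant affine bundle. If $Y$ is a smooth affine variety and $Y\times T$ has an equivariant open embedding into $\mathcal E$, then $Y$ is admissible.
\end{lemma}

\begin{proof}
Choose semi-invariants $h_1,\dots,h_r\in k[V]$ with common zero set $V\setminus O$. Let $T$ act on $\A^r$ so that all $h_i\xi_i$ are invariant, and put
\[
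J=\Big\{(v,\xi)\in V\times\A^r\;\Big|\;\sum h_i(v)\xi_i=1\Big\}.
\]
This is an affine variety and an equivariant affine bundle over $O$. Put $T'=T\times\Gm$. The map $(v,\xi,w)\mapsto(v,w\xi)$ identifies $Q=J\times\Gm$ with a stable open subset of the $T'$-module $V\times\A^r$.

The pullback $\mathcal F$ of $\mathcal E$ to $Q$ is a $T'$-equivariant vector bundle. By $(*)$, some $\mathcal F\times V_1$ is a stable open subset of a $T'$-module. The inverse image of $Y\times T$ in $\mathcal F\times V_1$ is an equivariant affine bundle over $Y\times T'$. It therefore equals $\widetilde Y\times T'$ for a vector bundle $\widetilde Y\to Y$.

The pullback of this vector bundle to $\widetilde Y\times T'$ is stably trivial, by $(*)$ for the trivial torus. Restricting to the zero section, we get $\widetilde Y\times\A^a\simeq Y\times\A^b$ for some $a,b$. Hence $Y$ is admissible.
\end{proof}

The next lemma concerns the following data:
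\begin{enumerate}[\hskip 4mm\rm(a)]
\item a smooth affine $T$-variety $\Y$ of dimension $n$, and $p\in k[\Y]^T$ whose zero scheme is a smooth prime divisor $\mathcal D$;
\item semi-invariants $x_1,\dots,x_n\in k[\Y_p]$ defining an open embedding $\Y_p\to\A^n$;
\item semi-invariants $y_1,\dots,y_n\in k[\Y]$ such that $y\colon\Y\to\A^n$ is \'etale along $\mathcal D$ and embeds $\mathcal D$ as an open subset of a smooth closed $T$-stable hypersurface $H=\{h=0\}$, with $h$ irreducible;
\item an integer $r\geqslant0$ such that $x_i=y_i$ for $i\leqslant r$.
\end{enumerate}
For $M\geqslant2$ let $\Y'=\Y\times\A^{n-r}$, with coordinates $z_{r+1},\dots,z_n$ on the second factor, and put
\[
y_i'=y_i\ \ (i\leqslant r),\qquad y_i'=y_i+p^Mz_i\ \ (i>r),\qquad q=h(y')/p.
\]
We give $z_i$ the weight of $y_i$. By (c), the function $q$ is regular on $\Y'$. Its restriction to $\{p=0\}$ is invertible and independent of $z$.

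\begin{lemma}\label{linear}
For large $M$, the variety $\Y'_q$ has an equivariant open embedding into a $T$-equivariant affine bundle over $O=\A^n\setminus(H\setminus y(\mathcal D))$.
\end{lemma}

\begin{proof}
1. Let $\rho=y'\colon\Y'_q\to O$. Then $\rho^{-1}(H)=\mathcal D\times\A^{n-r}$. Write $x$ for the column $(x_i)_{i>r}$. By (b) and (d), the map $(\rho,x)$ is an equivariant open embedding of $\Y'_{pq}$ into $\A^n_h\times\A^{n-r}$. Glue $\Y'_q$ and $\A^n_h\times\A^{n-r}$ along $\Y'_{pq}$ to obtain a $T$-scheme $\mathcal E$ over $O$.

It suffices to trivialize $\mathcal E$ near each point of $y(\mathcal D)$ by coordinates that are affine-linear in $x$ over $k(O)$. The transition maps and the action of $T$ are then affine-linear on general fibers, and hence on all fibers.

\vskip 1mm
2. Cover $y(\mathcal D)$ by finitely many affine open subsets of $O$ meeting it, and let $O_1={\rm Spec}\,R$ be one of them. By (c), $y$ identifies the $h$-adic completion $\widehat R$ with the $p$-adic completion of $k[y^{-1}(O_1)]$. So $x=\varphi(y)$ for a column $\varphi$ over $\widehat R[1/h]$. By (b) and (d), the matrix $\Lambda=(\partial\varphi_i/\partial y_l)_{i,l>r}$ is invertible over $\widehat R[1/h]$. Choose $c\geqslant0$ such that $h^c\varphi$ and $h^c\Lambda^{-1}$ have entries in $\widehat R$. We take the same $c$ for all sets of the cover, and $M\geqslant2c+3$.

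In the $p$-adic completion of $k[\rho^{-1}(O_1)]$, with $p$ inverted, Taylor's formula gives
\[
x\equiv\varphi(y')-p^M\Lambda(y')z\pmod{p^{2M-c-2}},
\]
since a derivative of $\varphi$ of order $i$ has a pole of order at most $c+i$. Therefore, with $A=h^{-M}\Lambda^{-1}$,
\begin{equation}\label{xprime}
x':=A(y')\big(\varphi(y')-x\big)\equiv q^{-M}z\pmod p.
\end{equation}

\vskip 1mm
3. As $h$ is prime in $\widehat R$, the determinant of $A$ is a power of $h$ times a unit of $\widehat R$. Replace $A$ and $\varphi$ by sufficiently close $h$-adic approximations with entries in $R[1/h]$. This preserves both \eqref{xprime} and the property of $\det A$. After removing from $O_1$ a closed subset disjoint from $H$, we have $A\in{\rm GL}_{n-r}(R[1/h])$.

By \eqref{xprime}, $(\rho,x')$ is now a morphism $\rho^{-1}(O_1)\to O_1\times\A^{n-r}$. It is an open embedding over $O_1\setminus H$ and a bijection over $O_1\cap H$. By Zariski's Main Theorem it is an open embedding. Its image contains all fibers over $O_1\cap H$, so it extends to an isomorphism $\mathcal E|_{O_1}\simeq O_1\times\A^{n-r}$. This is the required trivialization.
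\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{add}}]
Enlarging $m$ and $T$, we may use the same ones for $Y_p$ and for $D$. We thus have equivariant open embeddings
\[
Y_p\times\A^m\times T\hookrightarrow V_1,\qquad D\times\A^m\times T\hookrightarrow V_2.
\]
Let $T'=T\times\Gm$, let $w$ be the coordinate on $\Gm$, and put $\Y=Y\times\A^m\times T'$. Take $x_1=pw$, and let $x_2,\dots,x_n$ be weight coordinates on $V_1$. Take $y_1=pw$ and $y_2=w$, and let $y_3,\dots,y_n$ be semi-invariant extensions to $\Y$ of weight coordinates on $V_2$.

Conditions (a)--(d) hold for $T'$, with $r=1$ and $h=y_1$. Here $q=w$ is invertible, so $\Y'_q=\Y'\simeq Y\times\A^{m+n-1}\times T'$. Lemmas \ref{linear} and \ref{bundle} show that $Y\times\A^{m+n-1}$ is admissible. Hence so is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{cancel}}]
By induction it suffices to assume that $U\times\Gm^{c+1}$ is admissible and to prove that $Y_0=U\times\Gm^c$ is admissible.

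\vskip 1mm
1. Let $l=c+2$. On $\A^l$, with coordinates $s_1,\dots,s_l$, put
\[
p_1=s_1,\qquad p_i=1+p_1\cdots p_{i-1}s_i\quad(2\leqslant i\leqslant l).
\]
The zero schemes of the $p_i$ are pairwise disjoint, and the $i$th one is $\Gm^{i-1}\times\A^{l-i}$. The complement of their union is $\Gm^l$. For $i\geqslant2$ the divisor $Y_0\times\{p_i=0\}$ is therefore admissible. By Theorem \ref{add}, admissibility of $Y_0\times\A^l$, and so of $Y_0$, will follow from that of
\[
Y=Y_0\times\{p_2\cdots p_l\neq0\}.
\]
Put $p=s_1$. The variety $Y_p\simeq U\times\Gm^{2c+2}$ is admissible.

\vskip 1mm
2. Choose $m$, $T$ and an equivariant open embedding $(x_1,\dots,x_n)$ of $Y_p\times\A^m\times T$ into a $T$-module, in weight coordinates. Let $U=\{h=0\}\subset\A^{d+1}$, with $h$ irreducible. The variety $\Y=Y\times\A^m\times T$ is an open subset of $U\times\A^1\times\A^{n-d-1}$, where $p$ is the coordinate on $\A^1$ and $T$ acts diagonally on the last factor. Since $U$ is smooth, there is a morphism $\nu\colon U\to\A^{d+1}$ with $dh(\nu)=1$. Put
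\[
y(u,p,v)=(u+p\,\nu(u),\,v).
\]
Then (a)--(d) hold with $r=0$ and $H=U\times\A^{n-d-1}$.

We have $\Y'\simeq Y'\times T$ with $Y'=Y\times\A^{m+n}$. The function $q$ is $T$-invariant, so $q\in k[Y']$. By Lemmas \ref{linear} and \ref{bundle}, $Y'_q$ is admissible for large $M$. The zero scheme of $q$ lies in $Y'_p$, where $y'$ may be used as coordinates in place of $z$. Hence this scheme is
\[
Y_p\times\A^m\times H\simeq(U\times\Gm^{c+1})\times(U\times\Gm^{c+1})\times\A^{m+n-d-1},
\]
which is smooth, irreducible, and admissible. By Theorem \ref{add}, $Y'$ is admissible. Hence so is $Y$.
\end{proof}

\begin{lemma}\label{avoid}
Let $K$ be a field of characteristic zero. Every closed subset $Z\subset\A^m_K$ of codimension at least $2$ is disjoint from an open subset isomorphic to $\Gm^m$ over $K$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $Z=\varnothing$ being clear. Pick a smooth point of $Z$ on each geometric component. The directions of the secants and tangents of $Z$ through these points form a subset of dimension at most $m-2$ of $\PP^{m-1}$. So a general linear projection $\A^m\to\A^{m-1}$ is finite on $Z$, and is a closed embedding of $Z$ over a neighborhood of the images of these points. It is thus a closed embedding of $Z$ over the complement of a closed set $Z'\subset\A^{m-1}$ of codimension at least $2$.

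Choose an open subset $Q\simeq\Gm^{m-1}$ disjoint from $Z'$. On the part of $Z$ over $Q$, the remaining coordinate $s$ agrees with some $\psi\in K[Q]$. The subset $\{s\neq\psi\}$ of $Q\times\A^1$ is as required.
\end{proof}

\begin{lemma}\label{hyp}
Every variety $X$ has a nonempty open subset isomorphic to a smooth closed hypersurface in an affine space.
\end{lemma}

\begin{proof}
By the primitive element theorem, some smooth open subset of $X$ has coordinate ring $k[u,1/g][\theta]$. Here $u=(u_1,\dots,u_d)$ is a transcendence basis, $0\neq g\in k[u]$, and $\theta$ is a root of a monic polynomial $P$ over $k[u]$, of degree $e$, say. Put $v=\theta+1/g$. The relation $g^eP(v-1/g)=0$ is polynomial in $u,v$, and its left side is $(-1)^e$ modulo $g$. Hence $1/g\in k[u,v]$, and the ring is generated by the $d+1$ elements $u,v$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{crit}}]\

(ii)$\Rightarrow$(i) is clear.

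\vskip 1mm
(i)$\Rightarrow$(iii) By \cite[Thm.\,6]{Po}, some $G$-stable open subset $Q$ of $\A^n$ has a geometric quotient and is isomorphic to $(Q/G)\times\Gm^a\times\A^b$. Choose a nonempty open $U\subset X$ isomorphic to an open subset of $Q/G$, and take $W=U\times\Gm^a\times\A^b\subset X\times\A^{a+b}$. Then $X$ is stably rational, and the divisors in question are copies of $X\times\A^{a+b-1}$.

\vskip 1mm
(iii)$\Rightarrow$(ii) Let $D_1,\dots,D_l$ be the divisors in (iii). After multiplying everything by an affine space, we may assume that they are rational. There is then a closed subset $Z\subset X\times\A^m$, whose fiber over the generic point of $X$ has codimension at least $2$, with the following property: outside $Z$, the complement of $W$ is the disjoint union of the $D_i\setminus Z$, and each of these is isomorphic to an open subset of an affine space.

Apply Lemma \ref{avoid} over $k(X)$ and spread out. We obtain an open $U\subset X$ and an open subset $Y\subset(U\times\A^m)\setminus Z$ isomorphic to $U\times\Gm^m$ over $U$. Shrinking $U$, we may assume that the ideal of each $D_i$ in $U\times\A^m$ is principal and, by Lemma \ref{hyp}, that $U$ is a smooth closed hypersurface in an affine space.

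The affine varieties $Y\setminus\bigcup D_i$ and $Y\cap D_i$ (when nonempty) are open in affine spaces. Adding the divisors one at a time, we see from Theorem \ref{add} that $Y$ is admissible. By Theorem \ref{cancel}, so is $U$. Thus, with a new value of $m$, we have an equivariant open embedding
\[
Q=U\times\A^m\times T\hookrightarrow V=\A^n,
\]
where $T$ acts diagonally on $V$.

As $Q$ is affine and $T$-stable, $Q=V_f$ for a semi-invariant $f\in k[V]$. Being invertible on $Q$, the function $f$ does not depend on the coordinates $s_1,\dots,s_m$ of $\A^m$. So the derivations $f^e\partial/\partial s_i$ of $k[Q]=k[V][1/f]$ commute, are locally nilpotent, and are eigenvectors of $T$. For large $e$ they preserve $k[V]$. They then define a faithful regular action of $\Ga^m$ on $V$ normalized by $T$. The orbits of $G=\Ga^m\rtimes T$ in $Q$ are the fibers of $Q\to U$. Hence $k(V)^G=k(U)=k(X)$.
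\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{irr}}]
Put $F=F_0(S)$ and suppose that $F=k(\PP^d)$. We shall construct a pluricanonical form on $\PP^d$ with too few poles.

\vskip 1mm
1. \emph{Choice of the model.} Consider all conic bundles $\phi\colon S\to\PP^1_{F_0}$ with function field $F$, Picard number $2$, four singular geometric fibers, and the given invariant $j$. Let $f$ be the class of a fiber, and let $\Delta$ be the reduced discriminant divisor, of degree $4$. We have $K_S^2=4$.

The quadrics of $\PP^d$ span over $F_0$ a linear system $\M$ on $S$ without fixed components. It defines a birational map. Write
\[
\M\equiv-nK_S+\mu f,\qquad n,\mu\in\mathbf Q.
\]
Then $\M\cdot f=2n>0$, and $\M\cdot\ell=n$ for every component $\ell$ of a singular geometric fiber. The class of $\M$ is twice that of the system given by hyperplanes, so $n$ is an even integer and $n\geqslant2$. Choose the model for which $n$ is minimal and, subject to this, $\M^2$ is minimal.

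We claim that $\M$ has multiplicity at most $n$ at every geometric point. A point of multiplicity $\kappa>n$ cannot lie on a singular fiber, and no two of its conjugates can lie on one fiber. So the elementary transformation centered at its Galois orbit is defined over $F_0$. It preserves $n$ and $\Delta$, and changes $\M^2$ by a positive multiple of $(2n-\kappa)^2-\kappa^2<0$. This contradicts minimality.

We also claim that $\mu\geqslant0$. Otherwise $-nK_S\equiv\M+|\mu|f$ is positive on all curves, and $S$ is a quartic del Pezzo surface. Then $f'=-K_S-f$ defines a second conic bundle $\phi'\colon S\to\PP^1_{F_0}$. The map $(\phi,\phi')$ is a double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(2,2)$. The discriminants of $\phi$ and $\phi'$ are the branch divisors of the two projections of this genus one curve, so they have the same $j$-invariant. But $\M\cdot f'=2n+2\mu<2n$, which again contradicts minimality.

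Fix a general quadric $Q\subset\PP^d$. The corresponding valuation of $F$ defines a member $M$ of $\M$. Since $k$-points are Zariski dense in the parameter space over $\overline F_0$, Bertini's theorems apply to $M$. It is geometrically integral, dominates $\PP^1$, and has multiplicity at most $n$ everywhere. In particular, the pair $(S,\frac1nM)$ is canonical.

\vskip 1mm
2. \emph{Logarithmic forms.} Let $C$ be a smooth projective curve of genus zero over a field $F'\supset k$. A \emph{form of weight $N$} on $C$ is an element of $\Omega_{F'(C)/F'}^{\otimes N}$. Call it \emph{logarithmic} if it is a homogeneous polynomial, with coefficients in $k$, in forms $dg/g$ with $g\in\overline{F'}(C)^\times$.

For geometric points $a\neq b$, let $\omega_{ab}$ be the form $dg/g$ with $\divi g=a-b$, and put $\omega_{aa}=0$. In a coordinate $u$,
\begin{equation}\label{omega}
\omega_{ab}=\frac{(a-b)\,du}{(u-a)(u-b)}.
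\end{equation}
Let $a_1+\dots+a_{2e}$ be a divisor defined over $F'$. For each permutation $\sigma$ of the indices put $\omega_\sigma=\prod_i\omega_{a_ia_{\sigma(i)}}$, and let $\varepsilon_l$ be the $l$th elementary symmetric function of all the $\omega_\sigma$. This is a logarithmic form of weight $2el$ defined over $F'$. If it is nonzero, its divisor is $-2l\sum a_i$: it is at least this divisor and has the same degree.

\vskip 1mm
3. \emph{Forms on the generic fiber of $\phi$.} Let $F_1=F_0(\PP^1)$ and let $C/F_1$ be this fiber. The curve $M$ cuts out $2n$ distinct geometric points $a_1,\dots,a_{2n}$ on $C$. Let $\alpha$ be a form of weight $N$ on $C$ with divisor $-\frac Nn\sum a_i$, and regard it as a rational section of $NK_{S/\PP^1}$. The divisor $\frac1N\divi\alpha+\frac1nM$ is vertical and numerically equivalent to $(2+\mu/n)f$. Hence
\begin{equation}\label{Dalpha}
\tfrac1N\divi\alpha+\tfrac1nM=\phi^*D(\alpha),\qquad \deg D(\alpha)=2+\mu/n\geqslant2,
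\end{equation}
for a $\mathbf Q$-divisor $D(\alpha)$ on $\PP^1_{F_0}$. We shall find two such forms $\alpha_0,\alpha_1$, both logarithmic, for which
\begin{equation}\label{two}
D(\alpha_0)\geqslant\tfrac16\Delta,\qquad\text{all coefficients of $D(\alpha_1)$ lie in $[0,\tfrac12]$.}
\end{equation}

Work over $\overline F_0$ near a point $o\in\PP^1$ with local parameter $z$. If $o\in\Delta$, contract one component of the fiber. The image $M'$ of $M$ has multiplicity exactly $n$ at the resulting point. If $o\notin\Delta$, put $M'=M$. In both cases $M'$ lies in a $\PP^1$-bundle and has multiplicities at most $n$.

Choose a fiber coordinate $u$ such that $M'$ misses $u=\infty$ near $o$. Then $M'$ is given by $\psi=\prod_{i=1}^{2n}(u-u_i)$, where the $u_i$ are distinct Puiseux series in $z$ of nonnegative order. If $\alpha=c\,(du^n/\psi)^{N/n}$, then the coefficient of $o$ in $D(\alpha)$ is $(\ord c)/N$.

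Put $\alpha_0=\prod_{i\neq l}\omega_{a_ia_l}$, of weight $2n(2n-1)$. By \eqref{omega}, its coefficient $c$ is, up to sign, the resultant of $\psi$ and $\partial\psi/\partial u$. So $\ord c\geqslant0$, and $\ord c\geqslant n(n-1)$ if $o\in\Delta$. As $(n-1)/(4n-2)\geqslant1/6$, this proves the first half of \eqref{two}.

Next, $\omega_\sigma=c_\sigma(du^n/\psi)^2$ with $c_\sigma=\prod_i(u_i-u_{\sigma(i)})$. We claim that
\begin{equation}\label{sigma}
\min_\sigma\ord c_\sigma\leqslant n.
\end{equation}
The equivalence relations $\ord(u_i-u_l)\geqslant s$, for $s>0$, are nested. So we can number the roots in such a way that every class of every one of them consists of consecutive indices. Take $\sigma(i)=i+n \bmod 2n$. For each $s$ at most one class has more than $n$ elements. Such a class exists exactly for $0<s\leqslant r$, for some $r\geqslant0$; let $\nu(s)$ be its size. Counting the pairs $(i,i+n)$ inside a class, we get
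\[
\ord c_\sigma=\int_0^r2(\nu(s)-n)\,ds\leqslant\int_0^r\nu(s)\,ds .
\]
If $r=0$ we are done. Otherwise the large class for $s=r$ is Galois stable, so its arithmetic mean $u_0$ lies in $\overline F_0[[z]]$. The multiplicity of $M'$ at the point $z=0$, $u=u_0(0)$ is
\[
\sum_i\min\{1,\ord(u_i-u_0)\}\geqslant\int_0^{\min(1,r)}\nu(s)\,ds.
\]
This multiplicity is at most $n$, while $\nu(s)>n$. Hence $r<1$ and $\int_0^r\nu(s)\,ds\leqslant n$, which proves \eqref{sigma}.

Consider the forms $\varepsilon_l$ attached to $\sum a_i$. Their coefficients $c$ have nonnegative order at every $o$. By \eqref{sigma} and the Newton polygon, at each $o$ the coefficient of some $\varepsilon_l$ has order at most $ln$. Let $e$ be a common multiple of all the indices $l$, and let $\alpha_1$ be a general $k$-linear combination of the forms $\varepsilon_l^{e/l}$. Then $2neD(\alpha_1)$ is a general member of a linear system on $\PP^1$ whose base multiplicities are at most $ne$. Away from the base points it is reduced. This proves the second half of \eqref{two}.

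\vskip 1mm
4. \emph{Forms on $\PP^1_{F_0}$.} By \eqref{Dalpha} and \eqref{two}, multiplying $D(\alpha_0)-\frac16\Delta$ and $D(\alpha_1)$ by rational numbers in $(0,1]$ gives effective divisors $D_0$ and $D_1$ of degrees $\frac43$ and $2$. The divisor $D'=\frac13D_0+\frac23D_1$ has degree $\frac{16}9$. Its coefficients are at most $\frac49+\frac13=\frac79$, which is less than half its degree.

List the geometric points of an integral multiple of $D'$ of even degree, with equal points consecutive. The cyclic shift $\sigma$ by half the length of the list has $\omega_\sigma\neq0$, so some $\varepsilon_l$ is nonzero. Thus there is a logarithmic form $\eta_1$ on $\PP^1_{F_0}$ whose divisor is a negative multiple of $D'$.

Denote the points of $\Delta$ by $1,2,3,4$, and put
\[
A_1=\omega_{12}\omega_{34},\quad A_2=\omega_{13}\omega_{42},\quad A_3=\omega_{14}\omega_{23},\quad \eta_0=(A_1A_2A_3)^2.
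\]
The form $\eta_0$ is defined over $F_0$ and has divisor $-6\Delta$. The expression of $j$ through the cross-ratio reads $j\eta_0=32(A_1^2+A_2^2+A_3^2)^3$. So both $\eta_0$ and $j\eta_0$ are logarithmic.

Let $N>0$ be sufficiently divisible. A suitable monomial $\alpha$ in $\alpha_0,\alpha_1$ has weight $N$ and satisfies
\[
D(\alpha)=\tfrac13D(\alpha_0)+\tfrac23D(\alpha_1)\geqslant\tfrac1{18}\Delta+D'.
\]
The right side has degree $2$. Multiplying $\eta_0^{N/108}$ by a power of $\eta_1$, we obtain a form $\eta$ of weight $N$ with divisor $-N(\frac1{18}\Delta+D')$. Both $\eta$ and $j^{N/108}\eta$ are logarithmic. By \eqref{Dalpha}, the $N$-canonical form $\alpha\eta$ on $S$ satisfies
\begin{equation}\label{onS}
\divi(\alpha\eta)\geqslant-\tfrac Nn M.
\end{equation}

\vskip 1mm
5. \emph{The contradiction.} By the assumption on \eqref{eff}, there is a nonzero rational $N$-canonical form $\beta$ on $B$ with $\divi\beta\geqslant-\frac N{108}j^*(\infty)$. Using
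\[
\Omega^d_{F/k}=\Omega_{F/F_1}\otimes\Omega_{F_1/F_0}\otimes\Omega^{d-2}_{F_0/k},
\]
regard $\omega=\alpha\eta\beta$ as a nonzero rational $N$-canonical form on $\PP^d$. Let $\Gamma\subset\PP^d$ be a prime divisor.

Suppose that $\Gamma$ dominates $B$. Then it defines a curve on $S$ or on a blow-up of $S$. By \eqref{onS} and canonicity of $(S,\frac1nM)$, the form $\omega$ has no pole along $\Gamma$ unless $\Gamma=Q$. In that case the pole has order at most $N/n$.

Suppose that $\Gamma$ does not dominate $B$, and let $b\in B$ be the image of its generic point. If $j(b)=\infty$, replace $(\eta,\beta)$ by $(j^{N/108}\eta,\,j^{-N/108}\beta)$. This does not change $\omega$, and now in either case $\eta$ is logarithmic and $\beta$ is regular at $b$. Choose $t_1,\dots,t_{d-2}\in\mathcal O_{B,b}$ whose differentials form a basis at $b$, with $t_1(b)=0$. Then $\omega=t_1^Nc\,\Pi$, where $c\in\mathcal O_{B,b}$ and $\Pi$ is a homogeneous polynomial of degree $N$ over $k$ in forms
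\[
\frac{dg}g\wedge\frac{dg'}{g'}\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{d-2}}{t_{d-2}},
\]
with $g,g'$ in a finite extension of $F$. Each of these forms has at most a simple pole along a prime divisor over $\Gamma$ in that extension. In characteristic zero, an $N$-canonical form has a pole of order at most $N$ along $\Gamma$ if and only if its pullback has this property along a divisor over $\Gamma$. So $\ord_\Gamma\Pi\geqslant-N$, and therefore $\ord_\Gamma\omega\geqslant0$.

We have shown that $\divi\omega\geqslant-\frac NnQ$ on $\PP^d$. Taking degrees gives $d+1\leqslant2/n$, which is absurd.
\end{proof}

\section{Construction of the examples}\label{constr}

Let $F_0$ be a finitely generated purely transcendental extension of $k(t)$, and let $\tau^3+\tau^{-3}=t$. The field $F_0(\tau)$ is purely transcendental over $k$ and is Galois over $F_0$ with group $\mathfrak S_3$. Denote the involution $\tau\mapsto\tau^{-1}$ by a bar, and put
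\[
a=t^2-4,\qquad E=F_0(\tau^3)=F_0(\sqrt a),\qquad L=F_0(\tau+\tau^{-1}).
\]
Then $EL=F_0(\tau)$. Choose a nonzero $\theta\in L$ of trace zero, and let $P(x)=x^3+bx+c$ be its minimal polynomial over $F_0$. Consider the $F_0$-surface
\begin{equation}\label{chat}
U_\theta\colon\quad y^2-az^2=P(x)\neq0,
\end{equation}
and let $X_\theta$ be a $k$-variety with $k(X_\theta)=F_0(U_\theta)$. Stable rationality of $U_\theta$ is due to \cite{BCSS}. We go through a version of that argument in order to identify the boundary divisors.

\begin{proposition}\label{prop}
The variety $X_\theta$ has property {\rm(iii)} of Theorem {\rm\ref{crit}} with $m=3$.
\end{proposition}

\begin{proof}
1. We regard $E$, $L$, and $EL$ as affine spaces over $F_0$, and put $\zeta=y+z\sqrt a$. Let $T_1\subset E$ and $T_3\subset EL$ be the $F_0$-tori given by $\epsilon\bar\epsilon=1$. Put
\[
\mathcal T=\{(x,\xi)\in\A^1\times EL\mid \xi\bar\xi=x-\theta,\ P(x)\neq0\}.
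\]
The roots of $P$ are $\theta$, $\theta'$, and $\overline{\theta'}$, with $\theta'\in EL$. The fiber product of $U_\theta$ and $\mathcal T$ over the $x$-line is isomorphic to $U_\theta\times T_3$ by means of $\xi(x-\theta')/\zeta$. It is isomorphic to $\mathcal T\times T_1$ by means of $\zeta/{\rm N}_{EL/E}(\xi)$. Hence
\begin{equation}\label{iso}
U_\theta\times T_3\simeq\mathcal T\times T_1.
\end{equation}

The map $s\mapsto(s+\sqrt a)/(s-\sqrt a)$ identifies $T_1\setminus\{1\}$ with an open subset of $\A^1$. For $s\in L=\A^3$ it gives an open embedding $\A^3\setminus\Theta\hookrightarrow T_3$, where $\Theta=\{{\rm N}_{L/F_0}(s^2-a)=0\}$. The surface $\Theta$ is a union of six planes permuted simply transitively by $\mathfrak S_3$. So it is birational to $\A^2_{EL}$.

\vskip 1mm
2. Write $\xi=\xi_0+\xi_1\theta+\xi_2\theta^2$ with $\xi_i\in E$, and put $\langle\xi_i,\xi_l\rangle=\xi_i\bar\xi_l+\bar\xi_i\xi_l$. In the equation $\xi\bar\xi=x-\theta$ the coefficient of $1$ determines $x$. The coefficients of $\theta$ and $\theta^2$ give
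\begin{equation}\label{eqs}
\begin{aligned}
\langle\xi_0,\xi_1\rangle-b\langle\xi_1,\xi_2\rangle-c\,\xi_2\bar\xi_2&=-1,\\
\langle\xi_0,\xi_2\rangle+\xi_1\bar\xi_1-b\,\xi_2\bar\xi_2&=0.
\end{aligned}
\end{equation}
These equations are linear in the two coordinates of $\xi_0$, with determinant a nonzero constant multiple of $\delta=(\xi_1\bar\xi_2-\bar\xi_1\xi_2)/\sqrt a$. So $(\xi_1,\xi_2)$ is an open embedding $\mathcal T_\delta\hookrightarrow\A^4$.

Consider the locus $\delta=0$. Where $\xi_2\bar\xi_2\neq0$, we have $\xi_1=\lambda\xi_2$ with $\lambda\in\A^1$, and \eqref{eqs} becomes
\[
P(\lambda)\,\xi_2\bar\xi_2=1,\qquad \langle\xi_0,\xi_2\rangle=(b-\lambda^2)\,\xi_2\bar\xi_2 .
\]
These equations define an $\A^1$-bundle over $U_\theta$, the projection being $(\lambda,1/\xi_2)$.

To treat the rest, work over $\overline F_0$, where the $\xi_i,\bar\xi_i$ are independent coordinates. If $\xi_2=0\neq\bar\xi_2$, then $\delta=0$ and the second equation give $\xi_1=\xi_0=0$, contradicting the first. The case $\bar\xi_2=0\neq\xi_2$ is symmetric. If $\xi_2=\bar\xi_2=0$, then \eqref{eqs} defines a set of dimension $2$. Since $\dim\mathcal T=4$, every divisorial component of $\{\delta=0\}$ is birational to $U_\theta\times\A^1$.

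\vskip 1mm
3. Let $W_0\subset U_\theta\times(\A^3\setminus\Theta)$ be the inverse image of $\mathcal T_\delta\times(T_1\setminus\{1\})$ under \eqref{iso}. It is isomorphic to an open subset of $\A^5_{F_0}$. In particular, $X_\theta\times\A^3$ is rational. Every prime divisor of $U_\theta\times\A^3$ disjoint from $W_0$ is birational to one of
\[
(U_\theta)_{EL}\times\A^2,\qquad \mathcal T,\qquad U_\theta\times\A^2.
\]
The first is rational over $EL$, because $\sqrt a\in EL$. The second is rational over $F_0$, and the third is stably rational over $F_0$. As $EL$ and $F_0$ are purely transcendental over $k$, all three function fields are stably rational over $k$.

Spreading $W_0$ out over a small open subset of an affine space with function field $F_0$ proves (iii) for one model of $F_0(U_\theta)$. Property (iii) is unchanged on passing to or from a dense open subset of $X$, so it holds for $X_\theta$.
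\end{proof}

The surface \eqref{chat} has the usual smooth projective model $S_\theta\to\PP^1_{F_0}$, a conic bundle over the $x$-line. Its four singular fibers lie over $\infty$ and the roots of $P$. Since $a$ is not a square in $L$, the two components of each of them are conjugate. So $S_\theta$ has Picard number $2$. Its invariant is
\[
j=1728\cdot\frac{4b^3}{4b^3+27c^2}.
\]

\begin{example}[An explicit threefold]\label{cheb}
Let $F_0=k(t)$ and $\theta=\tau^{109}+\tau^{-109}$. Let $C$ be the Chebyshev polynomial with $C(w+w^{-1})=w^{109}+w^{-109}$. Then $P(x)=x^3-3x-C(t)$, and $j=6912/(4-C(t)^2)$ has degree $218$. For $B=\PP^1$ the divisor \eqref{eff} has degree $-2+218/108>0$. By Theorem \ref{irr}, the threefold
\[
y^2-(t^2-4)z^2=x^3-3x-C(t)
\]
is not rational. By Proposition \ref{prop} and Theorem \ref{crit}, its function field is the invariant field of a group $\Ga^m\rtimes T$ acting regularly on an affine space.
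\end{example}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]\

1. Put $v=\tau+\tau^{-1}$, so that $v^3-3v=t$. For $g\in F_0$ the element $\theta=v+g(v^2-2)$ is nonzero and has trace zero. Its invariant is $j=\Phi(t,g)$ for a fixed rational function $\Phi$ of two variables. If $v_1,v_2,v_3$ are the conjugates of $v$, then $\theta_1-\theta_2=(v_1-v_2)(1-gv_3)$. So $\Phi$ has a pole at $g=1/v_3$, and it depends on its second argument.

Resolve $\Phi$ by a sequence of point blow-ups $\Sigma\to\PP^1\times\PP^1$. Let $H_1,H_2,H_3$ be the pullbacks to $\Sigma\times\PP^{d-3}$ of the hyperplane classes of the $t$-line, the $g$-line, and $\PP^{d-3}$; for $d=3$ we have $H_3=0$. Then
\[
K_\Sigma\sim-2H_1-2H_2+R,\qquad \Phi^*(\infty)\sim n_1H_1+n_2H_2-R',
\]
where $n_1\geqslant0$, $n_2\geqslant1$, the divisors $R,R'$ are exceptional, and every exceptional curve has positive coefficient in $R$. Fix a rational $\epsilon>0$ with $\epsilon\leqslant1/108$, $\epsilon n_2\leqslant1$, and $\epsilon R'\leqslant R$.

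\vskip 1mm
2. Let $B\subset\Sigma\times\PP^{d-3}$ be the inverse image of a general hypersurface of multidegree $(e,1,e)$, with $e\geqslant1$. By Bertini's theorems it is smooth and irreducible, of dimension $d-2$, and $j=\Phi|_B$ is a nonconstant morphism. Its equation is $f_0g_1=f_1g_0$, where $g=g_1/g_0$ and $f_0,f_1$ have multidegree $(e,0,e)$. Hence $F_0=k(B)$ is purely transcendental over $k(t)$.

The section $f_0/g_0=f_1/g_1$ shows that $eH_1-H_2+eH_3$ is effective on $B$. By adjunction,
\begin{align*}
K_B+\epsilon j^*(\infty)\sim_{\mathbf Q}{}&(1-\epsilon n_2)(eH_1-H_2+eH_3)+(R-\epsilon R')\\
&+(\epsilon n_2e+\epsilon n_1-2)H_1+(\epsilon n_2e-d+2)H_3.
\end{align*}
For large $e$ all four terms are effective on $B$. So Theorem \ref{irr} applies to $S_\theta$, and the $d$-dimensional variety $X_\theta$ is not rational.

\vskip 1mm
3. By Proposition \ref{prop} and Theorem \ref{crit}, there are $n$ and $G=\Ga^m\rtimes T\subset\Aut\A^n$, with $T$ diagonal, such that $k(\A^n)^G\simeq k(X_\theta)$. By Popov's criterion, $G$ is not rationally triangulable. Finally, $G\times\Ga$ acts on $\A^n\times\A^1$, the second factor by translations, with the same invariant field. So every larger $n$ occurs as well.
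\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{range}}]
The implication (ii)$\Rightarrow$(i) is \cite[Cor.\,1]{Po}, and (i)$\Rightarrow$(ii) follows from Theorem \ref{main}.
\end{proof}

\end{document}
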